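\documentclass[leqno,12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathcal B}
\newcommand{\K}{\mathcal K}
\renewcommand{\H}{\mathcal H}
\newcommand{\e}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\jp}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Asymptotically sharp isocapacitary estimates]{Smooth approximation of Lipschitz domains with asymptotically sharp isocapacitary estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A bounded Lipschitz domain with weak curvatures is approximated, from inside and from outside, by superlevel sets of its mollified characteristic function. We prove that the curvatures converge, and that the isocapacitary function of the approximating sets is at most a multiple of the original one, at the same radius. The multiple is bounded in terms of the dimension and the Lipschitz constant. If the normal has vanishing mean oscillation, the multiple tends to $1$ and the isocapacitary functions converge. The inner sets also satisfy an estimate involving only the negative part of the curvature. These results strengthen a theorem of Antonini.
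\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is how much curvature has to be created when a bounded Lipschitz domain $\Om\subset\R^n$, $n\ge2$, is replaced by smooth domains $\om_\e\Subset\Om\Subset\Om_\e$. We measure curvature against capacity, and show that the loss is at most a constant factor, uniformly down to arbitrarily small scales. For a large class of domains there is no loss in the limit.

Smooth approximations of Lipschitz domains go back to Ne\v{c}as \cite{necas}, Massari \& Pepe \cite{massari} and Doktor \cite{doktor}. The version stated by Verchota \cite{verchota} does not increase the Lipschitz constants of the charts, and Ball \& Zarnescu \cite{ball} treat domains of class $C^0$. These results do not concern curvatures. For manifolds of positive reach, Dal Poz Kou\v{r}imsk\'a, Lieutier \& Wintraecken \cite{reach} show that smoothing is possible with an arbitrarily small loss of reach.

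Unbounded curvatures arise in the second-order regularity theory of elliptic problems \cite{accfm,balci,cm}. The quantity to be controlled there is the isocapacitary function of Cianchi \& Maz'ya \cite{cm},
\begin{equation}\label{defK}
\K_\Om(r)=\sup_{\substack{x\in\partial\Om\\ E\subset B_r(x)\text{ compact}}}\frac{\int_{\partial\Om\cap E}|\B_\Om|\,d\H^{n-1}}{\mathrm{cap}(E,B_r(x))},\qquad r>0 .
\end{equation}
Here $\B_\Om$ is the weak second fundamental form, and $\mathrm{cap}(E,B)$ is the infimum of $\int|\nabla v|^2$ over $v\in C_c^{0,1}(B)$ with $v\ge1$ on $E$.

The closest earlier work is that of Antonini \cite[Theorem 3.1]{antonini}. If $\partial\Om\in W^{2,q}$, he constructs inner and outer approximations $\om_m,\Om_m$ whose charts converge in $W^{2,q}$ and which satisfy, for small $r$,
\begin{equation}\label{old}
\K_{\om_m}(r)+\K_{\Om_m}(r)\le\widehat c\,\Big\{\K_\Om\big(\widehat c\,(r+\tfrac1m)\big)+r\Big\}.
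\end{equation}
If $n=2$, the last term is $r\log(1+\frac1r)$. The constant $\widehat c$ depends on $n$, on the Lipschitz characteristic $(L,R)$ and on the diameter of $\Om$. We are not aware of a sharper estimate in the literature.

We prove that, for $D_\e=\om_\e$ and for $D_\e=\Om_\e$,
\begin{equation}\label{new}
\K_{D_\e}(r)\le\Big(1+\frac{C(n,L)}{\log(e+1/\delta)}\Big)\,\K_\Om(r)\qquad\text{for all }0<r\le R/2,
\end{equation}
where $\delta$ is the mean oscillation of the normal to $\partial\Om$ at scales up to $\e\sqrt{1+L^2}$. Thus the additive term in \eqref{old}, the change of radius, and the dependence on $R$ and on the diameter can all be removed. Moreover, the factor in \eqref{new} tends to $1$ if $n=2$, or $\partial\Om\in C^1$, or $q\ge n-1$, or $\K_\Om(0^+)=0$. In each of these cases we obtain $\K_{D_\e}(r)\to\K_\Om(r)$ for every $r>0$. For the inner sets we also bound the negative part of the curvature, with no assumption on the positive part.

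The sets in \cite{antonini} are obtained by gluing mollified charts, and the derivatives of the partition of unity produce the additive term in \eqref{old}. We use instead the classical superlevel sets of the mollified characteristic function, which also appear in the thresholding scheme of \cite{mbo}. It is suggested in \cite[Section 1]{antonini} that these sets are ill suited to weak curvatures. They turn out to obey an exact formula for the second derivatives of their charts, from which all our curvature estimates follow.

\subsection*{Plan of the paper}
Section \ref{sec:not} fixes the notation and Section \ref{sec:main} contains the statements. In Section \ref{sec:aux} we study how an isocapacitary function depends on the radius. Section \ref{sec:level} gives pointwise curvature estimates for a single Lipschitz graph. The two theorems are proved in Sections \ref{sec:proof1} and \ref{sec:proof2}.

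\section{Basic notation and definitions}\label{sec:not}

\begin{itemize}
\item We set $d=n-1$ and write $x=(x',x_n)\in\R^d\times\R$. Open balls of $\R^n$ and $\R^d$ are $B_r(x)$ and $B'_r(x')$; the center is omitted if it is the origin. The graph and the open subgraph of $\phi$ are $G_\phi$ and $S_\phi$. Matrices carry the Frobenius norm $|\cdot|$ and the operator norm $\|\cdot\|$.

\item The letter $C$ denotes positive constants depending only on $n$ and on the Lipschitz constant $L$ below. We put $\Lambda=\sqrt{1+L^2}$.

\item We let $\rho(x)=c_n\exp(-1/(1-|x|^2))$ in $B_1\subset\R^n$ and $\rho=0$ elsewhere, with $\int\rho=1$, and $\rho_\e=\e^{-n}\rho(\cdot/\e)$. For a function $g$ of $d$ variables, $M_\e g(x')=\fint_{B'_\e(x')}g$.

\item For $p\in\R^d$ and a $d\times d$ matrix $X$, we set
\[
\jp p=\sqrt{1+|p|^2},\qquad A(p)=(I+p\otimes p)^{-1/2},\qquad N(p,X)=|A(p)XA(p)| .
\]
If $|p|\le L$, then $\Lambda^{-2}|X|\le N(p,X)\le|X|$.

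\item We set $\vartheta(s)=1/\log(e+1/s)$ for $s>0$, and $\vartheta(0)=0$. This function is increasing and bounded by $1$. It is concave, since $\vartheta''(s)$ has the sign of $2-(1+2es)\log(e+1/s)<0$. Also, $\vartheta(cs)\le c\,\vartheta(s)$ for $c\ge1$, and $\vartheta(s^{1/n})\le n\,\vartheta(s)$.
\end{itemize}

Lipschitz characteristics and weak curvatures are understood as in \cite{antonini}.

\begin{definition}[Lipschitz characteristic]
Let $Q_s=B'_s\times(-(1+L)s,(1+L)s)$. A bounded connected open set $\Om$ has Lipschitz characteristic $(L,R)$, with $L,R>0$, if each $x_0\in\partial\Om$ is the origin of orthonormal coordinates in which
\[
\Om\cap Q_R=S_\phi\cap Q_R,\qquad\partial\Om\cap Q_R=G_\phi
\]
for an $L$-Lipschitz function $\phi:B'_R\to\R$ with $\phi(0)=0$. We fix one such \emph{chart} at each boundary point.
\end{definition}

\begin{definition}[Weak curvatures]
We write $\partial\Om\in W^{2,q}$ if the charts belong to $W^{2,q}(B'_R)$. The principal curvatures $\kappa_i$ are then the eigenvalues of $-\jp{\nabla\phi}^{-1}A(\nabla\phi)\nabla^2\phi\,A(\nabla\phi)$. They are defined $\H^{n-1}$-a.e., independently of the chart, and are nonnegative if $\Om$ is convex. We set
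\[
|\B_\Om|^2=\sum_i\kappa_i^2,\qquad|\B^-_\Om|^2=\sum_i\min\{\kappa_i,0\}^2 .
\]
\end{definition}

In a chart one therefore has
\begin{equation}\label{density}
|\B_\Om|\,d\H^{n-1}=N(\nabla\phi,\nabla^2\phi)\,dx' .
\end{equation}

Given $0\le h\in L^1(\partial\Om)$, let $\K_\Om[h]$ be the function \eqref{defK} with $h$ in place of $|\B_\Om|$, and let $\K^-_\Om=\K_\Om[|\B_\Om^-|]$. If $\mu$ is the measure $h\,\H^{n-1}$ on $\partial\Om$, then $\K_\Om[h](r)$ is the least $K\in[0,\infty]$ such that
\begin{equation}\label{weak}
\mu(\{v\ge1\})\le K\int|\nabla v|^2dx\qquad\text{for all }x_0\in\partial\Om,\ v\in C_c^{0,1}(B_r(x_0)).
\end{equation}

\begin{definition}[Oscillation of the normal]
Let $\nu$ be the outer unit normal to $\partial\Om$. For $0<s\le R$ we set
\[
\delta_\Om(s)=\sup_{x\in\partial\Om,\ 0<a\le s}\ a^{-2d}\int_{\partial\Om\cap B_a(x)}\int_{\partial\Om\cap B_a(x)}|\nu(y)-\nu(z)|\,d\H^{n-1}(y)\,d\H^{n-1}(z).
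\]
\end{definition}

One always has $\delta_\Om\le C$. The condition $\delta_\Om(0^+)=0$ means that $\nu$ has vanishing mean oscillation.

\section{Main results}\label{sec:main}

Consider the cone $\mathcal C=\{x_n<-L|x'|\}$, and define $\tau=\tau(n,L)$ by
\begin{equation}\label{tau}
2\tau=\min_{|z'|\le1}\int_{(z',0)+\mathcal C}\rho\,dx .
\end{equation}
Each of these open cones meets $B_1$ and lies in $\{x_n<0\}$, so $0<\tau\le1/4$. The approximating sets are
\begin{equation}\label{sets}
\om_\e=\{\chi_\Om*\rho_\e>1-\tau\},\qquad\Om_\e=\{\chi_\Om*\rho_\e>\tau\}.
\end{equation}
The symbol $D_\e$ stands for either of the two families.

\begin{theorem}\label{main}
Let $\Om\subset\R^n$ have Lipschitz characteristic $(L,R)$, and let $0<\e\le R/(8\Lambda)$.

\smallskip\noindent
(i) The sets $\om_\e,\Om_\e$ are connected, have $C^\infty$ boundary and Lipschitz characteristic $(L,R-2\e)$, and $\om_\e\Subset\Om\Subset\Om_\e$. The Hausdorff distances between the boundaries, the closures and the complements of $D_\e$ and $\Om$ are at most $\Lambda\e$. Moreover, $\operatorname{diam}D_\e\le\operatorname{diam}\Om+2\e$ and $|D_\e\triangle\Om|\to0$. In the coordinates of each chart $\phi$,
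\begin{equation}\label{charts}
D_\e\cap Q_{R-\e}=S_{\psi_\e}\cap Q_{R-\e},
\end{equation}
where $\psi_\e$ is smooth and $L$-Lipschitz, and $\psi_\e\to\phi$ in $W^{1,p}(B'_{R'})$ for all $p<\infty$ and $R'<R$.

\smallskip\noindent
(ii) If $\partial\Om\in W^{2,q}$ for some $q\in[1,\infty)$, then $\psi_\e\to\phi$ in $W^{2,q}(B'_{R'})$ for all $R'<R$, and
\begin{equation}\label{iso}
\K_{D_\e}(r)\le\big[1+C\,\vartheta(\delta_\Om(\Lambda\e))\big]\,\K_\Om(r)\qquad\text{for all }0<r\le R/2 .
\end{equation}

\smallskip\noindent
(iii) Suppose, instead of the assumption in (ii), that there is $0\le h\in L^1(\partial\Om)$ such that every chart satisfies $\nabla^2\phi\le h(\cdot,\phi(\cdot))\,I$ in the sense of distributions. Then
\begin{equation}\label{onesided}
\K^-_{\om_\e}(r)\le C\,\K_\Om[h](r)\qquad\text{for all }0<r\le R/2 .
\end{equation}
In particular, $\K^-_{\om_\e}(r)\le C\,\K^-_\Om(r)$ for these $r$ whenever $\partial\Om\in W^{2,1}$.
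\end{theorem}

The choice $\e=\min\{L,R/(8\Lambda)\}/m$ yields all the conclusions of \cite[Theorem 3.1]{antonini}. Part (i) is classical in substance \cite{doktor,verchota}. We prove it because it is needed for the same sets as Parts (ii) and (iii); in \cite{antonini} the convergence of curvatures comes with the Lipschitz constant $c(n)(1+L^2)$.

The main new statements are \eqref{iso} and \eqref{onesided}. Both hold for radii much smaller than $\e$. Part (iii) allows convex edges, and hence domains which are not of class $W^{2,1}$. For convex domains one can take $h=0$; in that case the conclusion also follows from Pr\'ekopa's theorem on log-concave functions \cite{prekopa}.

\medskip\noindent\textbf{Outline of the proof.}
In a chart, $\nabla\psi_\e$ is a weighted average of $\nabla\phi$, and $\nabla^2\psi_\e$ is the same average of $\nabla^2\phi$ plus a term quadratic in the oscillation of $\nabla\phi$. The level $\tau$ is chosen so that this term has a sign, which leads to (iii).

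For (ii), we show that the curvature density of $G_{\psi_\e}$ is bounded, up to a small error, by an average of the curvature densities of $G_\phi$ at nearby points. Each term of the average corresponds to a bi-Lipschitz map sending $G_{\psi_\e}$ into $G_\phi$, and we use these maps to transfer test functions in \eqref{weak}. A single map may have large distortion, but the average distortion is controlled by $\delta_\Om$.

\medskip
The second theorem describes the limit, with no restriction on the radius.

\begin{theorem}\label{limit}
Let $\Om$ be as in Theorem \ref{main}, with $\partial\Om\in W^{2,1}$. For every $r>0$,
\begin{equation}\label{limineq}
\begin{split}
\K_\Om(r)&\le\liminf_{\e\to0}\K_{D_\e}(r)\le\limsup_{\e\to0}\K_{D_\e}(r)\\
&\le\max\Big\{\K_\Om(r),\ \big[1+C\vartheta(\delta_\Om(0^+))\big]\K_\Om(0^+)\Big\}.
\end{split}
\end{equation}
Moreover,
\begin{equation}\label{deltaK}
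\delta_\Om(s)\le C\,\K_\Om(s)\qquad\text{for }0<s\le R .
\end{equation}
If $\delta_\Om(0^+)=0$, then $\K_{D_\e}(r)\to\K_\Om(r)$ for every $r>0$. This is the case if $\partial\Om\in C^1$, if $\K_\Om(0^+)=0$, or if $\partial\Om\in W^{2,n-1}$, and hence always if $n=2$.
\end{theorem}

The first inequality in \eqref{limineq} uses only the uniform and $W^{2,1}$ convergence of the charts. Hence the leading constant $1$ in \eqref{iso} cannot be lowered by any approximation with these properties. By \eqref{deltaK}, the factor in \eqref{iso} is close to $1$ for small $\e$ whenever $\K_\Om(0^+)$ is small, which is the regime considered in \cite{accfm,balci,cm}. We do not know whether some other construction achieves a factor tending to $1$ for every domain with $\delta_\Om(0^+)>0$, and we do not claim that the modulus $\vartheta$ is optimal.

\section{Auxiliary results}\label{sec:aux}

In this section $\mu$ is a finite Borel measure concentrated on a compact set $\Gamma\subset\R^n$, and $K(r)$ is the least constant in \eqref{weak}, with $\Gamma$ in place of $\partial\Om$. We assume that $K(r)<\infty$. The first lemma adapts the IMS localization formula \cite[Section 3.1]{cfks} to level sets.

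\begin{lemma}\label{loc}
For all $u\in C_c^{0,1}(\R^n)$ and $\eta\in(0,1)$,
\[
(1-\eta)^n\mu(\{u\ge1\})\le K(r)\Big(\int|\nabla u|^2dx+\frac{9n}{\eta r^2}\int u^2dx\Big).
\]
\end{lemma}

\begin{proof}
Let $\alpha$ equal $1$ on $B_{(1-\eta)r/3}$, vanish outside $B_{r/3}$, and be affine in $|x|$ in between. Then
\[
\int\alpha^2\le|B_{r/3}|,\qquad\int\alpha\nabla\alpha=0,\qquad\int|\nabla\alpha|^2\le\frac{9n}{\eta r^2}|B_{r/3}| .
\]
For $z\in\R^n$, the support of $\alpha(\cdot-z)u$ either misses $\Gamma$ or lies in a ball of radius $r$ centered on $\Gamma$. In both cases
\[
\mu\big(\{u\ge1\}\cap B_{(1-\eta)r/3}(z)\big)\le K(r)\int|\nabla(\alpha(\cdot-z)u)|^2dx .
\]
Expand the square, integrate in $z$ and divide by $|B_{r/3}|$.
\end{proof}

\begin{proposition}\label{radius}
If $0\le s\le s_1$, then $K((1+s)r)\le[1+c(n,s_1)\vartheta(s)]\,K(r)$.
\end{proposition}

\begin{proof}
We may assume that $s>0$ and, by scaling, that $r=1$. Let $x_0\in\Gamma$ and $v\in C_c^{0,1}(B_{1+s}(x_0))$. Put $\mathcal E=\int|\nabla v|^2$ and $\lambda(x)=1+s-|x-x_0|$. Hardy's inequality in a ball states that
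\begin{equation}\label{hardy}
\int v^2\lambda^{-2}dx\le4\mathcal E .
\end{equation}
In particular $\int v^2\le4(1+s_1)^2\mathcal E$, so Lemma \ref{loc} with $\eta=1/2$ settles the case $s\ge4^{-6}$.

Let $s<4^{-6}$, and let $J\ge2$ be the largest integer with $4^{J+1}\le s^{-1/2}$. For $j=1,\dots,J$ set $a_j=4^js$. The shells $\Sigma_j=\{a_j\le\lambda<4a_j\}$ are disjoint, and $4a_j\le\sqrt s$. Let $\alpha_j$ be $0$ for $\lambda\le2a_j$ and $1$ for $\lambda\ge4a_j$. Let $\tilde\alpha_j$ be $1$ for $\lambda\le a_j$ and $0$ for $\lambda\ge2a_j$. Both are taken affine in $\lambda$ in between. Then
\[
\int|\nabla(\alpha_jv)|^2+\int|\nabla(\tilde\alpha_jv)|^2\le\mathcal E+\mathcal E_j,\qquad\mathcal E_j:=\int_{\Sigma_j}\big(|\nabla v|^2+32\,v^2\lambda^{-2}\big).
\]
By \eqref{hardy}, $\sum_j\mathcal E_j\le129\,\mathcal E$ and $\int(\tilde\alpha_jv)^2\le16a_j^2\mathcal E\le s\mathcal E$.

Apply \eqref{weak} to $\alpha_jv\in C_c^{0,1}(B_1(x_0))$, and Lemma \ref{loc} with $\eta=\sqrt s$ to $\tilde\alpha_jv$. Adding the results gives
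\[
\mu(\{v\ge1\}\setminus\Sigma_j)\le(1-\sqrt s)^{-n}K(1)\big(\mathcal E+\mathcal E_j+9n\sqrt s\,\mathcal E\big).
\]
Averaging over $j$, we obtain
\[
\Big(1-\frac1J\Big)\mu(\{v\ge1\})\le(1-\sqrt s)^{-n}\Big(1+\frac{129}J+9n\sqrt s\Big)K(1)\,\mathcal E .
\]
Both $1/J$ and $\sqrt s$ are bounded by absolute multiples of $\vartheta(s)$, and the claim follows.
\end{proof}

\section{Level sets and curvatures}\label{sec:level}

In this section $\phi:\R^d\to\R$ is $L$-Lipschitz, $\e>0$, $t\in\{\tau,1-\tau\}$ and $U=\chi_{S_\phi}*\rho_\e$.

\begin{proposition}\label{graph}
There is $\psi\in C^\infty(\R^d)$ with $\{U>t\}=S_\psi$ and $\{U=t\}=G_\psi$. It satisfies $|\nabla\psi|\le L$ and $|\psi-\phi|\le\Lambda\e$. Whenever $|x'-y'|\le\e$,
\begin{equation}\label{sign}
\psi(x')>\phi(y')\ \text{ if }t=\tau,\qquad\psi(x')<\phi(y')\ \text{ if }t=1-\tau .
\end{equation}
\end{proposition}

\begin{proof}
By the divergence theorem,
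\begin{equation}\label{gradU}
\nabla U(x)=\int_{\R^d}\rho_\e\big(x'-y',x_n-\phi(y')\big)\,\big(\nabla\phi(y'),-1\big)\,dy' .
\end{equation}
Fix $a=a(n,L)\in(0,1)$ with $\int_{B_1\setminus B_a}\rho<\tau$, and suppose that $U(x)=t$. The ball $B_{a\e}(x)$ contains a point $(z',\phi(z'))$, since otherwise $U(x)<\tau$ or $U(x)>1-\tau$. Hence
\[
|x_n-\phi(x')|\le|x_n-\phi(z')|+L|x'-z'|\le\Lambda\e .
\]
Moreover, $(y',\phi(y'))\in B_{(1+a)\e/2}(x)$ if $|y'-z'|<(1-a)\e/(2\Lambda)$. Therefore
\begin{equation}\label{nondeg}
-\partial_nU(x)\ge\frac1{C\e}\qquad\text{if }U(x)=t .
\end{equation}
The function $U(x',\cdot)$ is nonincreasing and goes from $1$ to $0$. By \eqref{nondeg} it takes the value $t$ at exactly one point $\psi(x')$, and $\psi$ is smooth by the implicit function theorem. Formula \eqref{gradU} gives $|\nabla\psi|\le L$.

Let $x=(x',\psi(x'))$ and $|x'-y'|\le\e$. If $\phi(y')\ge x_n$, then $S_\phi$ contains $(y',x_n)+\mathcal C$, so $t\ge2\tau$ by \eqref{tau}. If $\phi(y')\le x_n$, then $S_\phi$ misses $(y',x_n)-\mathcal C$, so $1-t\ge2\tau$. This proves \eqref{sign}.
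\end{proof}

For fixed $x'$ we introduce the following functions of $y'$:
\begin{gather*}
W=\rho_\e\big(x'-y',\psi(x')-\phi(y')\big),\qquad w=W/Z,\quad\text{where }Z=\int W\,dy',\\
\sigma=Z^{-1}(\partial_n\rho_\e)\big(x'-y',\psi(x')-\phi(y')\big),\qquad\xi=\nabla\phi(y')-\nabla\psi(x').
\end{gather*}
The functions $w$ and $\sigma$ vanish outside $B'_\e(x')$, and $w$ is a Lipschitz probability density. By \eqref{nondeg} we have $Z\ge1/(C\e)$, so
\begin{equation}\label{wbounds}
0\le w\le C\e^{-d},\qquad|\nabla w|+|\sigma|\le C\e^{-d-1}.
\end{equation}
We write $\|\cdot\|_s$ for the $L^s$ norm on $B'_\e(x')$ with respect to normalized Lebesgue measure, and set
\[
\beta_\e(x')=\|\xi\|_n\le2L .
\]

\begin{proposition}\label{formula}
For every $x'$,
\begin{align}
\nabla\psi(x')&=\int w\,\nabla\phi\,dy',\label{first}\\
\nabla^2\psi(x')&=-\int\xi\otimes\nabla w\,dy'-\int\sigma\,\xi\otimes\xi\,dy'.\label{second}
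\end{align}
In particular, $|\nabla^2\psi(x')|\le C\beta_\e(x')/\e$. If $t=1-\tau$, then $\sigma\ge0$. If $\phi\in W^{2,1}(B'_\e(x'))$, then
\begin{equation}\label{quad}
\Big|\nabla^2\psi(x')-\int w\,\nabla^2\phi\,dy'\Big|\le\frac C\e\|\xi\|_2^2\le C\beta_\e(x')\,M_\e|\nabla^2\phi|(x').
\end{equation}
\end{proposition}

\begin{proof}
Identity \eqref{first} follows from \eqref{gradU}, and can be written as $\int W\xi_i\,dy'=0$. The integrand is smooth in $x'$. Differentiation with respect to $x_j$ gives
\[
Z\,\partial_{ij}\psi(x')=\int\xi_i\,\partial_{x_j}W\,dy' .
\]
By the chain rule, $\partial_{x_j}W+\partial_{y_j}W=-Z\sigma\xi_j$ for a.e.\ $y'$. This proves \eqref{second}. The bound on $\nabla^2\psi$ follows from \eqref{wbounds} and $|\xi|\le2L$. The sign of $\sigma$ follows from \eqref{sign}, because $\partial_n\rho\ge0$ on $\{x_n<0\}$.

The first inequality in \eqref{quad} is obtained by integrating by parts in \eqref{second}. For the second, let $\bar p=M_\e(\nabla\phi)(x')$ and $d'=d/(d-1)$, with $d'=\infty$ if $d=1$. By \eqref{first} and \eqref{wbounds}, $|\nabla\psi(x')-\bar p|\le C\|\nabla\phi-\bar p\|_1$. The Sobolev--Poincar\'e inequality then gives
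\[
\|\xi\|_{d'}\le C\|\nabla\phi-\bar p\|_{d'}\le C\e\,M_\e|\nabla^2\phi|(x').
\]
Finally, $\|\xi\|_2^2\le\|\xi\|_d\|\xi\|_{d'}\le\beta_\e(x')\|\xi\|_{d'}$.
\end{proof}

Estimate \eqref{quad} is not enough for a constant close to $1$, for two reasons. The norm $N(\nabla\phi,\cdot)$ varies from point to point, and $\nabla^2\phi$ may concentrate where $\xi$ is large. Also, the shape of the weight $w$ depends on $x'$. The next proposition deals with both.

Let $\Psi(s)=\int_{\{y_n>s\}}\rho\,dy$, and let $s_t\in(-1,1)$ be the unique solution of $\Psi(s_t)=t$. For $\zeta\in\R^d$ we define
\[
k(\zeta)=\frac{\rho(\zeta,s_t)}{\int_{\R^d}\rho(\cdot,s_t)},\qquad T_\zeta x'=x'+\e\Big(s_t\frac p{\jp p}+A(p)\zeta\Big),\quad\text{where }p=\nabla\psi(x').
\]
The probability density $k$ does not depend on $x'$.

\begin{proposition}\label{sharp}
If $k(\zeta)>0$, then
\begin{equation}\label{T}
|T_\zeta x'-x'|<\e,\qquad|DT_\zeta(x')-I|\le C\beta_\e(x').
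\end{equation}
Every Borel function $g\ge0$ satisfies
\begin{equation}\label{kavg}
\int g(T_\zeta x')\,k(\zeta)\,d\zeta\le C\,M_\e g(x').
\end{equation}
If $\phi\in W^{2,1}(B'_\e(x'))$ and $f=N(\nabla\phi,\nabla^2\phi)$, then
\begin{equation}\label{pointwise}
N\big(\nabla\psi(x'),\nabla^2\psi(x')\big)\le\int f(T_\zeta x')\,k(\zeta)\,d\zeta+C\beta_\e(x')\,M_\e f(x').
\end{equation}
\end{proposition}

\begin{proof}
Write $p=\nabla\psi(x')$, $A=A(p)$ and $\beta=\beta_\e(x')$.

\smallskip\noindent\emph{Step 1: the weight of a half-space.} Set
\[
W_0(y')=\rho_\e\big(x'-y',\ \e s_t\jp p-p\cdot(y'-x')\big),\qquad Z_0=\int W_0\,dy',\qquad w_0=W_0/Z_0 .
\]
Since $|A\zeta|^2+(p\cdot A\zeta)^2=|\zeta|^2$, we have
\[
\Big|s_t\frac p{\jp p}+A\zeta\Big|^2+\Big(\frac{s_t}{\jp p}-p\cdot A\zeta\Big)^2=s_t^2+|\zeta|^2 .
\]
As $\rho$ is radial, it follows that $W_0(T_\zeta x')=\e^{-n}\rho(\zeta,s_t)$. The affine change of variables $y'=T_\zeta x'$ has Jacobian $\e^d/\jp p$. Hence $Z_0\ge1/(C\e)$ and
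\begin{equation}\label{push}
\int w_0\,g\,dy'=\int g(T_\zeta x')\,k(\zeta)\,d\zeta .
\end{equation}
Since $W_0$ vanishes outside $B'_\e(x')$, we obtain \eqref{kavg} and the first bound in \eqref{T}. The second follows from $|DT_\zeta-I|\le C\e|\nabla^2\psi|$ and Proposition \ref{formula}.

\smallskip\noindent\emph{Step 2: comparison of the weights.} Let $\ell(y')=\phi(x')+p\cdot(y'-x')$. Morrey's inequality, with exponent $n>d$, gives $|\phi-\ell|\le C\beta\e$ on $B'_\e(x')$. Over this ball, $S_\phi$ therefore lies between the half-spaces $S_{\ell-C\beta\e}$ and $S_{\ell+C\beta\e}$. Evaluating the three mollified characteristic functions at $(x',\psi(x'))$, we find
\[
\Psi(s+C\beta)\le t\le\Psi(s-C\beta),\qquad\text{where }s=\frac{\psi(x')-\phi(x')}{\e\jp p}.
\]
Thus $|s-s_t|\le C\beta$. The last arguments of $\rho_\e$ in $W$ and $W_0$ then differ by at most $C\beta\e$ on $B'_\e(x')$. Consequently $|W-W_0|\le C\beta\e^{-n}$ and $|Z-Z_0|\le C\beta/\e$, whence
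\begin{equation}\label{ww0}
|w-w_0|\le C\beta\,\e^{-d}\chi_{B'_\e(x')} .
\end{equation}

\smallskip\noindent\emph{Step 3: comparison of the norms.} The map $A(\cdot)$ is smooth, and $\|A^{-1}\|\le\Lambda$. Hence there is $b=b(n,L)>0$ such that, for $|\tilde p|\le L$ and all $X$,
\begin{equation}\label{norms}
N(p,X)\le\|A\,A(\tilde p)^{-1}\|^2N(\tilde p,X)\le\big(1+b|A(\tilde p-p)|\big)N(\tilde p,X).
\end{equation}
The $C^1$ map $F(z)=z/(1+b|z|)$ of $\R^d$ satisfies
\[
\|DF(z)\|\le\frac1{1+b|z|},\qquad|F(z)-z|\le b|z|^2 .
\]
Multiply \eqref{second} by $A$ on the left and on the right. In the first integral, replace $A\xi$ by $F(A\xi)$ and then integrate by parts. By \eqref{wbounds},
\[
\Big|A\nabla^2\psi(x')A-\int w\,DF(A\xi)\,A\nabla^2\phi\,A\,dy'\Big|\le\frac C\e\|\xi\|_2^2 .
\]
Inequality \eqref{norms} with $\tilde p=\nabla\phi(y')$ shows that $|DF(A\xi)\,A\nabla^2\phi\,A|\le f$. Using \eqref{quad}, we arrive at
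\[
N(p,\nabla^2\psi(x'))\le\int w\,f\,dy'+C\beta\,M_\e f(x').
\]
Together with \eqref{ww0} and \eqref{push}, this gives \eqref{pointwise}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof1}

Let $u_\e=\chi_\Om*\rho_\e$, so that $D_\e=\{u_\e>t\}$ with $t\in\{\tau,1-\tau\}$.

\subsection{The approximating sets}
Extend a chart $\phi$ to an $L$-Lipschitz function on $\R^d$, and let $U$ and $\psi=\psi_\e$ be as in Section \ref{sec:level}. If $x\in Q_{R-\e}$, then $B_\e(x)\subset Q_R$ and $u_\e(x)=U(x)$. This proves \eqref{charts}. Since $|\psi(x')|\le L|x'|+\Lambda\e$, the graph of $\psi$ over $B'_{R-\e}$ lies in $Q_{R-\e}$.

If $\operatorname{dist}(x,\partial\Om)\ge\e$, then $u_\e(x)=\chi_\Om(x)$. Every other point lies in a ball $B_\e(x_0)$ with $x_0\in\partial\Om$, and hence in the cylinder $Q_{R-\e}$ of a chart. Thus $\partial D_\e=\{u_\e=t\}$ is smooth, and \eqref{sign} gives $\om_\e\Subset\Om\Subset\Om_\e$.

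The sets $\partial D_\e$ and $D_\e\triangle\Om$ lie in the $\e$-neighborhood of $\partial\Om$. This gives the claims on diameters and measures. Each point of these two sets, and of $\partial\Om$, lies on a vertical segment of length at most $\Lambda\e$ joining $\partial\Om$ to $\partial D_\e$. This gives the Hausdorff bounds.

Given $x^0\in\partial D_\e$, take a chart whose origin is within $\e$ of $x^0$. Then $x^0+Q_{R-2\e}\subset Q_{R-\e}$, and moving the origin to $x^0$ yields a chart of $D_\e$ with parameters $(L,R-2\e)$.

It remains to check connectedness. Each point of $\Om_\e\setminus\Om$ is joined to $\Om$ by a vertical segment in $\Om_\e$, so $\Om_\e$ is connected. For $x_0\in\partial\Om$, let $V(x_0)=\om_\e\cap Q_{R-\e}$ in the chart at $x_0$. This set is connected and contains the point $(0,-2\Lambda\e)$. Since $4\Lambda\e\le R/2$, it follows that $V(x_0)\cap V(x_1)\ne\emptyset$ whenever $|x_0-x_1|<2\e$. Enlarge each component of $\om_\e$ by adding all the balls $B_\e(x_0)$ for which it contains $V(x_0)$. The enlarged sets are open and cover $\Om$. They are pairwise disjoint, by the last observation and because $\om_\e\cap B_\e(x_0)\subset V(x_0)$. As $\Om$ is connected, $\om_\e$ has only one component.

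\subsection{Convergence of the charts}
At a Lebesgue point $x'$ of $\nabla\phi$, \eqref{first} and \eqref{wbounds} give $\nabla\psi_\e(x')\to\nabla\phi(x')$. Since the gradients are bounded, we also have $\beta_\e(x')\to0$, and $\psi_\e\to\phi$ in $W^{1,p}(B'_{R'})$. This completes the proof of (i).

Let $\phi\in W^{2,q}(B'_R)$. By \eqref{quad}, $\nabla^2\psi_\e\to\nabla^2\phi$ at the common Lebesgue points of $\nabla\phi$ and $\nabla^2\phi$, and
\begin{equation}\label{rough}
|\nabla^2\psi_\e|\le C\,M_\e|\nabla^2\phi|\qquad\text{in }B'_{R-\e}.
\end{equation}
The right-hand side converges in $L^q(B'_{R'})$. By Vitali's theorem, $\psi_\e\to\phi$ in $W^{2,q}(B'_{R'})$.

\subsection{Transfer of test functions}
For the rest of this section, fix $x^0\in\partial D_\e$, $0<r\le R/2$ and $v\in C_c^{0,1}(B_r(x^0))$. We work in a chart whose origin is within $\e$ of $x^0$, and set
\[
B'=B'_r((x^0)'),\qquad E'=\{x'\in B':v(x',\psi(x'))\ge1\}.
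\]
Then $B_r(x^0)\subset Q_{R-\e}$, and the $\e$-neighborhood of $B'$ lies in $B'_{3R/4}$.

Test functions are also moved from one graph to the other in \cite[Section 6.7]{antonini}. In the following lemma we keep track of the distortion pointwise.

\begin{lemma}\label{transfer}
Let $0\le h\in L^1(\partial\Om)$ with $\K_\Om[h](r)<\infty$, and put $\bar h(y')=h(y',\phi(y'))\jp{\nabla\phi(y')}$. Let $T:B'\to B'_R$ be smooth, with $\gamma:=\sup_{B'}|DT-I|\le1/2$. Set
\[
m(x')=\gamma+|\nabla\phi(Tx')-\nabla\psi(x')|,\qquad\Theta=\Big(\fint_{B'}m^n\Big)^{1/n}.
\]
Then
\[
\int_{E'}\bar h(Tx')\,dx'\le\K_\Om[h](r)\int\big[1+C\vartheta(\Theta)+Cm(x')\big]\,|\nabla v(x)|^2dx .
\]
\end{lemma}

\begin{proof}
Since $B'$ is convex, $T$ is bi-Lipschitz onto an open set. Define
\[
H(x')=\big(Tx'-x',\ \phi(Tx')-\psi(x')\big),\qquad\Phi(x)=x+H(x').
\]
The map $\Phi$ sends $B'\times\R$ onto $T(B')\times\R$, and both $\Phi$ and $\Phi^{-1}$ are $C$-Lipschitz. It sends $(x',\psi(x'))$ to $(Tx',\phi(Tx'))\in\partial\Om$. In particular, $\Phi(x^0)\in\partial\Om$.

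We have $|DH|\le Cm$ a.e., so Morrey's inequality bounds the oscillation of $H$ on $B'$ by $C\Theta r$. Therefore the function $\tilde v=v\circ\Phi^{-1}$, extended by zero, belongs to $C_c^{0,1}(B_{(1+C\Theta)r}(\Phi(x^0)))$. It is at least $1$ on the graph of $\phi$ over $T(E')$. By \eqref{weak} and Proposition \ref{radius},
\[
\int_{E'}\bar h(Tx')\,dx'\le(1+C\gamma)\int_{T(E')}\bar h\,dy'\le(1+C\gamma)\big(1+C\vartheta(\Theta)\big)\K_\Om[h](r)\int|\nabla\tilde v|^2 .
\]
Finally, $|D\Phi-I|+|(D\Phi)^{-1}-I|\le Cm$, so a change of variables gives
\[
\int|\nabla\tilde v|^2\le\int\big(1+Cm(x')\big)|\nabla v|^2dx .
\]
The claim follows, since $\gamma\le m\le C$ and $\vartheta\le1$.
\end{proof}

Applying the lemma to the translations $Tx'=x'+z'$ and averaging over $z'\in B'_\e$, we obtain
\begin{equation}\label{avg}
\int_{E'}M_\e\bar h\,dx'\le C\,\K_\Om[h](r)\int|\nabla v|^2dx .
\end{equation}

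\subsection{Proof of the isocapacitary estimate \texorpdfstring{\eqref{iso}}{}}
We may assume that $\K_\Om(r)<\infty$. Take $h=|\B_\Om|$, so that $\bar h=f=N(\nabla\phi,\nabla^2\phi)$ by \eqref{density}. Put $f_\e=N(\nabla\psi,\nabla^2\psi)$, $\delta=\delta_\Om(\Lambda\e)$ and $\beta=\delta^{1/n}$. In view of \eqref{weak}, we must show that
\begin{equation}\label{goal}
\int_{E'}f_\e\,dx'\le[1+C\vartheta(\delta)]\,\K_\Om(r)\int|\nabla v|^2dx .
\end{equation}

Let $x'\in B'$. The graph of $\phi$ over $B'_\e(x')$ lies in $\partial\Om\cap B_{\Lambda\e}((x',\phi(x')))$. Moreover, $\nabla\phi=-\nu'/\nu_n$ is a $C$-Lipschitz function of $\nu$, because $\nu_n\ge1/\Lambda$. Hence \eqref{first} and \eqref{wbounds} give
\[
\|\xi\|_1\le C\fint_{B'_\e(x')}\fint_{B'_\e(x')}|\nabla\phi(y')-\nabla\phi(z')|\,dy'dz'\le C\delta .
\]
Since $|\xi|\le2L$, we deduce that
\begin{equation}\label{beta}
\beta_\e(x')\le C\beta\qquad\text{for all }x'\in B' .
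\end{equation}

By \eqref{T} and \eqref{beta}, there is $\beta_0=\beta_0(n,L)\in(0,1)$ with the following property: if $\beta\le\beta_0$, then Lemma \ref{transfer} applies to every $T_\zeta$ with $k(\zeta)>0$, and $\gamma\le C\beta$. If $\beta>\beta_0$, then $\vartheta(\delta)\ge1/C$, and \eqref{goal} follows from \eqref{rough} and \eqref{avg}.

Assume that $\beta\le\beta_0$, and let $m_\zeta,\Theta_\zeta$ be the quantities associated with $T_\zeta$ in Lemma \ref{transfer}. Inequality \eqref{kavg} with $g=|\xi|^n$, together with \eqref{beta}, yields
\[
\int m_\zeta(x')^n\,k(\zeta)\,d\zeta\le C\beta^n\qquad\text{for all }x'\in B' .
\]
By Fubini's theorem, the same bound holds for $\int\Theta_\zeta^n\,k\,d\zeta$. H\"older's inequality and the concavity of $\vartheta$ then give
\[
\int m_\zeta(x')\,k(\zeta)\,d\zeta\le C\beta,\qquad\int\vartheta(\Theta_\zeta)\,k(\zeta)\,d\zeta\le C\vartheta(\beta).
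\]
We now integrate \eqref{pointwise} over $E'$, and use Lemma \ref{transfer} and \eqref{avg}:
\begin{align*}
\int_{E'}f_\e\,dx'&\le\int\Big(\int_{E'}f(T_\zeta x')\,dx'\Big)k(\zeta)\,d\zeta+C\beta\int_{E'}M_\e f\,dx'\\
&\le\big[1+C\vartheta(\beta)+C\beta\big]\,\K_\Om(r)\int|\nabla v|^2dx .
\end{align*}
Since $\beta\le C\vartheta(\beta)$ and $\vartheta(\beta)\le n\vartheta(\delta)$, this proves \eqref{goal}, and hence (ii).

\subsection{Proof of the one-sided estimate \texorpdfstring{\eqref{onesided}}{}}
Let $t=1-\tau$ and assume that $\K_\Om[h](r)<\infty$. Fix $x'\in B'$ and a unit vector $a\in\R^d$. Since $\sigma\ge0$ and $\int\nabla w=0$, formula \eqref{second} gives
\[
\partial_{aa}\psi(x')\le-\int\partial_a\phi\,\partial_aw\,dy'\le\int w(y')\,h(y',\phi(y'))\,dy'\le C\,M_\e\bar h(x').
\]
In the second step we tested the hypothesis with $w$. This is allowed by mollification, since $w$ is nonnegative, Lipschitz and compactly supported in $B'_R$.

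As $\|A(\nabla\psi)\|\le1$, the eigenvalues of $A(\nabla\psi)\nabla^2\psi\,A(\nabla\psi)$ are also at most $CM_\e\bar h$. Thus $|\B^-_{\om_\e}|\jp{\nabla\psi}\le CM_\e\bar h$ on $B'$, and \eqref{onesided} follows from \eqref{avg} and \eqref{weak}.

Finally, if $\partial\Om\in W^{2,1}$, then
\[
\nabla^2\phi\le\jp{\nabla\phi}\,|\B_\Om^-|\,A(\nabla\phi)^{-2}\le\Lambda^3|\B^-_\Om|\,I ,
\]
so we may take $h=\Lambda^3|\B^-_\Om|$. \qed

\section{Proof of Theorem \ref{limit}}\label{sec:proof2}

Let $\mu$ and $\mu_\e$ be the measures $|\B_\Om|\,\H^{n-1}$ on $\partial\Om$ and $|\B_{D_\e}|\,\H^{n-1}$ on $\partial D_\e$.

\subsection{Comparison of level sets}
Let $\eta\in(0,1)$, and let $v_\e\in C_c^{0,1}(\R^n)$ have bounded Dirichlet integrals. We claim that, as $\e\to0$,
\begin{equation}\label{compare}
\begin{split}
\mu_\e(\{v_\e\ge1\})&\le\mu(\{v_\e\ge1-\eta\})+o(1),\\
\mu(\{v_\e\ge1\})&\le\mu_\e(\{v_\e\ge1-\eta\})+o(1).
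\end{split}
\end{equation}
Take finitely many continuous functions $\alpha_i\ge0$, each supported in the cylinder $Q_{R/2}$ of a chart, whose sum is $1$ near $\partial\Om$. By \eqref{density} and the $W^{2,1}$ convergence of the charts, the density of $\alpha_i\mu_\e$ with respect to $dx'$ converges in $L^1(B'_{R/2})$ to that of $\alpha_i\mu$. In particular, the total masses of $\mu_\e$ stay bounded. Integration along vertical segments gives
\[
\int_{B'_{R/2}}|v_\e(x',\psi_\e(x'))-v_\e(x',\phi(x'))|^2dx'\le\Lambda\e\int|\nabla v_\e|^2dx\to0 .
\]
So the set where the two traces differ by more than $\eta$ has Lebesgue measure $o(1)$, and the integrals of both densities over it are $o(1)$. Summing over $i$ proves \eqref{compare}.

\subsection{The lower bound}
Let $x_0\in\partial\Om$ and $v\in C_c^{0,1}(B_r(x_0))$. For small $\e$, the support of $v$ lies in a ball of radius $r$ centered on $\partial D_\e$. By \eqref{compare} and \eqref{weak},
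\[
\mu(\{v\ge1\})\le(1-\eta)^{-2}\liminf_{\e\to0}\K_{D_\e}(r)\int|\nabla v|^2dx .
\]
Letting $\eta\to0$ gives the first inequality in \eqref{limineq}.

\subsection{The upper bound}
We may assume that $\K_\Om(r)<\infty$. Let $0<\lambda<\limsup_{\e\to0}\K_{D_\e}(r)$. Along a sequence $\e\to0$ there are $x_\e\in\partial D_\e$ and $v_\e\in C_c^{0,1}(B_r(x_\e))$ with
\[
\mu_\e(\{v_\e\ge1\})>\lambda\,\mathcal E_\e,\qquad\mathcal E_\e:=\int|\nabla v_\e|^2dx>0 .
\]
The numbers $\mathcal E_\e$ are bounded, so we may assume that $\mathcal E_\e\to\mathcal E$.

Suppose first that $\mathcal E>0$. Each $v_\e$ is supported in a ball of radius $r+\e$ centered on $\partial\Om$. By \eqref{compare},
\[
\lambda\,\mathcal E_\e\le(1-\eta)^{-2}\K_\Om(r+\e)\,\mathcal E_\e+o(1).
\]
Proposition \ref{radius} shows that $\K_\Om(r+\e)\to\K_\Om(r)$. Letting $\e\to0$ and then $\eta\to0$, we get $\lambda\le\K_\Om(r)$.

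Suppose now that $\mathcal E=0$, and set $g_\e=(v_\e-\eta)_+/(1-\eta)$. Then $\{g_\e\ge1\}=\{v_\e\ge1\}$, and Poincar\'e's inequality gives $|\{g_\e>0\}|\le4r^2\eta^{-2}\mathcal E_\e\to0$. By the Faber--Krahn inequality,
\[
\int g_\e^2\,dx\le c(n)\,|\{g_\e>0\}|^{2/n}\int|\nabla g_\e|^2dx=o(\mathcal E_\e).
\]
Fix $0<s\le\min\{r,R/2\}$. Lemma \ref{loc}, applied to $\mu_\e$ and $g_\e$ with radius $s$, and estimate \eqref{iso} give
\[
\lambda\le(1-\eta)^{-n-2}\limsup_{\e\to0}\K_{D_\e}(s)\le(1-\eta)^{-n-2}\big[1+C\vartheta(\delta_\Om(0^+))\big]\K_\Om(s).
\]
Letting $\eta\to0$ and $s\to0$ completes the proof of \eqref{limineq}.

\subsection{Oscillation of the normal}
Let $x\in\partial\Om$ and $0<a\le s\le R$. Let $G$ be the graph over $B'_a$ of the chart at $x$, so that $\partial\Om\cap B_a(x)\subset G\subset B_{\Lambda a}(x)$. The normal is a Lipschitz function of $\nabla\phi$. Hence Poincar\'e's inequality on $B'_a$ gives
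\begin{equation}\label{poinc}
a^{-2d}\int_G\int_G|\nu(y)-\nu(z)|\,d\H^{n-1}(y)\,d\H^{n-1}(z)\le Ca^{1-d}\int_{B'_a}|\nabla^2\phi|\le Ca^{2-n}\mu(G).
\end{equation}
By scaling, $\mathrm{cap}(\overline{B_{\Lambda a}(x)},B_{2\Lambda a}(x))=c(n)(\Lambda a)^{n-2}$. So the right-hand side of \eqref{poinc} is at most $C\K_\Om(2\Lambda a)$, which is at most $C\K_\Om(s)$ by Proposition \ref{radius}. This proves \eqref{deltaK}.

If $\delta_\Om(0^+)=0$, the maximum in \eqref{limineq} equals $\K_\Om(r)$, and convergence follows. This condition is clear if $\partial\Om\in C^1$, and it follows from \eqref{deltaK} if $\K_\Om(0^+)=0$. If $\partial\Om\in W^{2,n-1}$, H\"older's inequality bounds the right-hand side of \eqref{poinc} by $C\|\B_\Om\|_{L^{n-1}(G)}$, which tends to zero as $a\to0$, uniformly in $x$. \qed

\end{document}
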